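\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rek}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Critical Hartree equation]{Local uniqueness and the number of blow-up solutions for critical Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

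\subjclass[2020]{35A02, 35B44, 35B33, 35J61}
\keywords{Hartree equation; Local uniqueness; Robin function; Pohozaev identities; Milnor number.}

\begin{abstract}
We count the positive solutions of
\begin{equation*}
\begin{cases}
-\Delta u=\displaystyle\Big(\int_{\Omega}\frac{u^{2_\mu^\ast}(y)}{|x-y|^{\mu}}dy\Big)u^{2_\mu^\ast-1}+\e u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation*}
that blow up at a given point of a smooth bounded domain $\Omega\subset\R^N$, where $2_\mu^\ast=\frac{2N-\mu}{N-2}$. We treat all $N\ge3$ and $0<\mu<N$, and assume neither an energy bound nor a pointwise bound by a bubble. Exactly one solution blows up at a nondegenerate critical point of the relevant Robin function. At a degenerate critical point the number of solutions is at most the Milnor number. Examples show that local uniqueness can fail at an isolated degenerate point in every dimension, and that for $N=4$ the bound is attained for every Milnor number. For convex $\Omega$ and $N\ge4$, the problem has exactly one positive solution when $\e>0$ is small.
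\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain with first Dirichlet eigenvalue $\lambda_1$, and let $2^\ast=\frac{2N}{N-2}$. Brezis and Nirenberg \cite{BN} discovered that
\begin{equation}\label{BN}
-\Delta u=u^{2^\ast-1}+\e u,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
is solvable for all $\e\in(0,\lambda_1)$ if $N\ge4$, whereas in a three-dimensional ball $\e$ must exceed a positive threshold. By the work of Rey \cite{Rey} and Han \cite{Han}, solutions with one bubble concentrate, as $\e\to0$, at a critical point of the Robin function. Glangetas \cite{Gl} proved their uniqueness at a nondegenerate critical point for $N\ge5$. Cao, Luo and Peng \cite{CLP} treated several bubbles and convex domains for $N\ge6$, and the linearized problem for $N=4$ was recently analyzed in \cite{CYZ}. Degenerate concentration points are less well understood. Examples of non-uniqueness were found by Grossi \cite{Gr1} for the Schr\"odinger equation and by Battaglia, Grossi and Pistoia \cite{BGP} for the Gelfand problem, in both cases through the choice of a potential.

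Our subject is the nonlocal counterpart of \eqref{BN},
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\displaystyle\Big(\int_{\Omega}\frac{u^{p}(y)}{|x-y|^{\mu}}dy\Big)u^{p-1}+\e u,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $0<\mu<N$, and $p=2_\mu^\ast=\frac{2N-\mu}{N-2}$ is the upper critical exponent of the Hardy--Littlewood--Sobolev inequality. Solutions are understood to lie in $C^2(\Omega)\cap C^1(\overline\Omega)$. Put
\[
\jp{y}=(1+|y|^2)^{1/2},\qquad U(y)=\jp{y}^{2-N},\qquad U_{\xi,\delta}(x)=\delta^{-\frac{N-2}2}U\Big(\frac{x-\xi}{\delta}\Big).
\]
It is well known that, for a constant $A=A(N,\mu)>0$,
\begin{equation}\label{A}
A\,|\cdot|^{-\mu}*U^p=N(N-2)\jp{\cdot}^{-\mu}.
\end{equation}
Let $\alpha=A^{1/(2p-2)}$. Dai, Liu and Qin \cite{DLQ} proved, for all $0<\mu<N$, that the positive classical solutions of $-\Delta v=(|\cdot|^{-\mu}*v^p)v^{p-1}$ in $\R^N$ are exactly the functions $\alpha U_{\xi,\delta}$. Their nondegeneracy is due to Li, Liu, Tang and Xu \cite{LLTX}.

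The existence theory for \eqref{P} goes back to Gao and Yang \cite{GY}. Yang and Zhao \cite{YZ} located the concentration point of solutions with one bubble, Yang, Ye and Zhao \cite{YYZ} constructed such solutions, and Pan, Wen and Yang \cite{PWY} studied their linearization. For $N=3$, Chen and Wang \cite{CW} constructed blow-up solutions, and Wu and Yang \cite{WY} found the blow-up rate for $\mu<2$ under a nondegeneracy assumption.

The result closest to ours is the local uniqueness theorem of Squassina, Yang and Zhao \cite[Theorem 1.2]{SYZ}. It concerns $N\ge6$, $\mu\in(0,4)$ and families of solutions such that
\begin{equation}\label{SYZ}
u_\e(x_\e)=\|u_\e\|_{\infty}\to\infty,\qquad u_\e\le CU_{x_\e,\delta}\quad\text{with }\delta=\|u_\e\|_\infty^{-\frac2{N-2}}.
\end{equation}
Two such families coincide for small $\e$ if they concentrate at the same nondegenerate critical point of the Robin function. (The preprint version, which precedes \cite{LLTX}, also asks that $\mu$ be close to $0$, or to $4$ if $N=6$.) We remove the restrictions on $N$ and $\mu$ and the bound in \eqref{SYZ}, and we determine what survives at a degenerate point.

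To state the results, let $G_\e$ be the Dirichlet Green function of $-\Delta-\e$, $0\le\e<\lambda_1$. Write
\[
G_\e(x,y)=\Gamma_\e(|x-y|)-H_\e(x,y),\qquad \cR_\e(x)=H_\e(x,x),
\]
where $\Gamma_\e$ is the radial fundamental solution \eqref{Gamma}. Thus $\cR_0>0$ is the usual Robin function, and for $N=3$ one has $\cR_\e(x)=\lim_{y\to x}\big(\frac1{4\pi|x-y|}-G_\e(x,y)\big)$. The function $\cR_\e(x)$ is real analytic in $(x,\e)$. We call $(x_0,\e_0)\in\Omega\times[0,\lambda_1)$ \emph{admissible} if
\[
\nabla\cR_{\e_0}(x_0)=0\qquad\text{and}\qquad
\begin{cases}\e_0=0&\text{if }N\ge4,\\ \cR_{\e_0}(x_0)=0&\text{if }N=3.\end{cases}
\]
A sequence of solutions \emph{blows up at $x_0\in\overline\Omega$} if
\begin{equation}\label{blow}
\|u_n\|_\infty\to\infty\qquad\text{and}\qquad u_n/\|u_n\|_\infty\to0\quad\text{locally uniformly in }\overline\Omega\setminus\{x_0\}.
\end{equation}
Clearly \eqref{SYZ} with $x_\e\to x_0$ implies \eqref{blow}. The first theorem is preparatory. It derives from \eqref{blow} alone conclusions of the kind obtained in \cite{YZ,SYZ,WY}.

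\begin{Thm}\label{T1}
Let $N\ge3$ and $0<\mu<N$. Let $u_n$ solve \eqref{P} with $\e=\e_n>0$, where $\e_n\to\e_0<\lambda_1$, and suppose that $u_n$ blows up at $x_0$. Then $x_0\in\Omega$, the pair $(x_0,\e_0)$ is admissible, and $\e_n>\e_0$ for large $n$. Moreover, with $\delta_\e$ given by \eqref{deltae} and some $\xi_n\to x_0$,
\[
\delta_{\e_n}^{\frac{N-2}2}\|u_n\|_\infty\to\alpha,\qquad u_n\le CU_{\xi_n,\delta_{\e_n}}.
\]
\end{Thm}

Let $\cS_\e(x_0,\eta)$ be the set of solutions of \eqref{P} with
\[
\|u\|_\infty\ge1/\eta\qquad\text{and}\qquad u\le\eta\|u\|_\infty\ \text{ in }\Omega\setminus B_\eta(x_0).
\]
Then \eqref{blow} says that, for each $\eta>0$, eventually $u_n\in\cS_{\e_n}(x_0,\eta)$. The \emph{Milnor number} of an admissible pair is
\[
m=\dim_\CC\ \CC\{x-x_0\}\big/\big(\partial_1\cR_{\e_0},\dots,\partial_N\cR_{\e_0}\big),
\]
where $\CC\{x-x_0\}$ is the ring of convergent power series. One has $m=1$ exactly when $x_0$ is nondegenerate, and $m<\infty$ exactly when $x_0$ is isolated among the complex critical points of $\cR_{\e_0}$. Our main result is the following.

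\begin{Thm}\label{T2}
Let $N\ge3$, $0<\mu<N$, and let $(x_0,\e_0)$ be admissible with Milnor number $m<\infty$. For every sufficiently small $\eta>0$ there is $\tau_0>0$ such that
\[
\#\,\cS_\e(x_0,\eta)\le m\qquad\text{for }\e_0<\e<\e_0+\tau_0,
\]
and this set is nonempty if $m$ is odd. In particular, if $x_0$ is a nondegenerate critical point of $\cR_{\e_0}$, then $\cS_\e(x_0,\eta)$ consists of exactly one solution.
\end{Thm}

Nondegeneracy cannot be dropped from the uniqueness statement in any dimension, and the bound $m$ cannot be lowered in general.

\begin{Thm}\label{T3}
Let $0<\mu<N$. Assume that $N\ge3$ and $m=2$, or that $N=4$ and $m\ge2$ is arbitrary. Then there are a smooth bounded domain and an admissible pair with Milnor number $m$ such that, for every small $\eta>0$,
\[
\#\,\cS_\e(x_0,\eta)=m\qquad\text{for all $\e>\e_0$ close enough to $\e_0$}.
\]
\end{Thm}

In convex domains uniqueness holds among all positive solutions.

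\begin{Thm}\label{T4}
Let $N\ge4$, $0<\mu<N$, and let $\Omega$ be convex. Then \eqref{P} has exactly one solution for every sufficiently small $\e>0$.
\end{Thm}

\begin{Rek}\rm
Theorem \ref{T2} covers the cases $N=5$ and $(N,\mu)=(6,4)$, whose difficulty is discussed in \cite[Remark 1.2]{SYZ}. It also covers $\mu>4$, where $u^{p-1}$ is not Lipschitz at $0$. We make no claim for $m=\infty$, and we do not know whether the bound is attained for $m\ge3$ when $N\ne4$.
\end{Rek}

The proof in \cite{SYZ} studies the normalized difference of two solutions. We argue differently. We take the Hartree term as the unknown, and we move and dilate the bubble by a deformation of $\Omega$ whose parameters may be \emph{complex}. Such deformations are familiar in the theory of resonances \cite{Hu}. A Lyapunov--Schmidt reduction then turns the Pohozaev identities into a holomorphic system in $N+1$ variables. Its zeros are counted by a degree, which requires only uniform estimates. For $N=3,4$ the degree is computed with the help of the \L ojasiewicz inequality. The a priori estimates adapt the boundary argument of de Figueiredo, Lions and Nussbaum \cite{FLN} and the moving spheres proof of Harnack type inequalities by Li and Zhang \cite{LZ}. The exclusion of several peaks in convex domains follows an idea of Grossi and Takahashi \cite{GT}.

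\medskip\noindent{\bf Notation.}
Functions on $\Omega$ are extended by zero, and $B_r=B_r(0)$. We put
\[
a=(N-2)|\mathbb S^{N-1}|,\qquad \sigma=\tfrac12\min\{1,N-\mu\}.
\]
We fix $\e_1<\lambda_1$ (with $\e_1>\e_0$) and assume $0\le\e\le\e_1$. The positive constants $c,C$ do not depend on $\e$.

\smallskip
Section 2 contains the Pohozaev identities and the blow-up analysis. Theorems \ref{T1}, \ref{T2} and \ref{T4} are proved in Section 3, and Theorem \ref{T3} in Section 4. Two auxiliary lemmas are proved in Appendix A.

\section{Pohozaev identities and blow-up points}

From now on we replace $u$ by $u/\alpha$, so that \eqref{P} reads
\begin{equation}\label{E}
u=G_\e F(u),\qquad F(u)=V[u]\,u^{p-1},\qquad V[u]=A\,|\cdot|^{-\mu}*u^p .
\end{equation}
We set $g_0=F(U)=-\Delta U=N(N-2)\jp{\cdot}^{-N-2}$, and note that $\int g_0=a$. The fundamental solution is
\begin{equation}\label{Gamma}
a\Gamma_\e(r)=r^{2-N}\varphi(\e r^2)+\e^{\frac{N-2}2}\widetilde\varphi(\e r^2)\log r,
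\end{equation}
where $\varphi,\widetilde\varphi$ are entire and $\varphi(0)=1$. For odd $N$ we have $\widetilde\varphi=0$, and for even $N$ we take the coefficient of $t^{(N-2)/2}$ in $\varphi(t)$ to be zero. We use the standard bounds $G_0\le G_\e\le C\Gamma_0$ and $|\nabla G_\e|\le C|x-y|^{1-N}$.

Splitting a convolution at an optimal radius gives
\begin{equation}\label{Hed}
\big\||\cdot|^{-\beta}*h\big\|_\infty\le C\|h\|_\infty^{1-\vartheta}\|h\|_{q}^{\vartheta},\qquad 0<\beta<N,\quad q\ge1,\quad \vartheta=\frac{q(N-\beta)}N<1 .
\end{equation}
In particular,
\begin{equation}\label{Hed2}
\|V[v]\|_\infty\le C\|v\|_\infty^{\frac{\mu}{N-2}}\qquad\text{for $v$ in a bounded subset of }L^{2^\ast}.
\end{equation}

\subsection{Pohozaev type identities}
We express the identities through the Green function. Put
\[
\cB_\e(x,y)=-(\nabla_x+\nabla_y)G_\e=(\nabla_x+\nabla_y)H_\e,\qquad
\cD_\e(x,y)=(x\cdot\nabla_x+y\cdot\nabla_y+N-2)G_\e .
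\]

\begin{Lem}\label{Poh}
Let $f\in L^\infty(\Omega)$ and $u=G_\e f>0$. For every smooth vector field $X$ on $\R^N$,
\begin{equation}\label{PX}
\begin{split}
2\int(f-F(u))&X\cdot\nabla u=\iint f(x)f(y)\big(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\big)G_\e\\
&+\frac Ap\iint\frac{u^p(x)u^p(y)}{|x-y|^\mu}\Big[\dv X(x)+\dv X(y)-\mu\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big].
\end{split}
\end{equation}
In particular, for $\xi\in\R^N$,
\begin{equation}\label{PTD}
\begin{split}
2\int(f-F(u))\nabla u&=-\iint f(x)f(y)\,\cB_\e,\\
2\int(f-F(u))\Big((x-\xi)\cdot\nabla u+\frac{N-2}2u\Big)&=\iint f(x)f(y)\,(\cD_\e+\xi\cdot\cB_\e).
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
By the symmetry of $G_\e$, the first double integral equals $2\int fX\cdot\nabla u$. Since $p>1$, we have $u^p\in C_c^1(\R^N)$ and
\[
2\int F(u)X\cdot\nabla u=\frac Ap\iint|x-y|^{-\mu}\big(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\big)\big[u^p(x)u^p(y)\big].
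\]
Replace the kernel by $(|x-y|^2+t)^{-\mu/2}$, integrate by parts and let $t\downarrow0$. This proves \eqref{PX}. For constant $X$ the bracket vanishes. For $X=x-\xi$ it equals $p(N-2)$, so the last term is $(N-2)\int F(u)u$. This gives \eqref{PTD}.
\end{proof}

\subsection{Estimates by moving spheres}
For the sphere $\partial B_\lambda(y_0)$, let $y^\lambda$ be the inverse point of $y$, and let $v^\lambda(y)=(\lambda/|y-y_0|)^{N-2}v(y^\lambda)$. A change of variables gives $F(v^\lambda)(y)=(\lambda/|y-y_0|)^{N+2}F(v)(y^\lambda)$ and, for $|y-y_0|>\lambda$,
\begin{equation}\label{K1}
(V[v]-V[v^\lambda])(y)=A\int_{|y'-y_0|>\lambda}k_\lambda(y,y')\big(v^p-(v^\lambda)^p\big)(y')\,dy',
\end{equation}
where
\[
0\le k_\lambda(y,y')=|y-y'|^{-\mu}-\Big(\frac{\lambda}{|y-y_0|}\Big)^{\mu}|y^\lambda-y'|^{-\mu}\le|y-y'|^{-\mu}.
\]
Suppose that $-\Delta v=\kappa F(v)+\beta v$ near $y$ and $y^\lambda$, with $\kappa,\beta\ge0$. Then
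\begin{equation}\label{K2}
-\Delta(v-v^\lambda)\ge\kappa\,(V[v]-V[v^\lambda])(v^\lambda)^{p-1}\quad\text{at $y$, if }|y-y_0|>\lambda\text{ and }v(y)\ge v^\lambda(y).
\end{equation}

\begin{Lem}\label{bdry}
There is a compact set $K_0\subset\Omega$ such that every solution of \eqref{E} satisfies, with $I=\int_\Omega u$,
\[
\sup_{\Omega\setminus K_0}u+\int_\Omega F(u)\le CI,\qquad I\le C,\qquad I\le C_K\min_Ku\quad\text{for every compact }K\subset\Omega .
\]
\end{Lem}

\begin{proof}
We have $I\le C\int(-\Delta u)\dist(\cdot,\partial\Omega)$, and $G_0(x,y)\ge c_K\dist(y,\partial\Omega)$ for $x\in K$. This gives the last inequality. Since $V[u]\ge c\int u^p$ in $\Omega$, testing the equation with the first eigenfunction yields
\begin{equation}\label{test}
I^{2p-1}\le CI^{p-1}\int u^p\le C\int F(u)\dist(\cdot,\partial\Omega)\le CI .
\end{equation}
Hence $I\le C$.

Choose $r_0$ so small that, whenever $\dist(\bar x,\Omega)=r_0$, we have $(x-\bar x)\cdot\nu(x)<0$ on $\partial\Omega\cap\overline{B_{4r_0}(\bar x)}$, where $\nu$ is the outer normal. A ray from $\bar x$ which has met $\overline\Omega$ then stays in $\Omega$ until it leaves this closed ball. Let $\psi=|x-\bar x|^{(N-2)/2}u$, and let $\partial_r$ denote the derivative along these rays. By Hopf's lemma, $\partial_r\psi>0$ on $\partial\Omega\cap B_{4r_0}(\bar x)$. We claim that for $r_0\le\lambda\le2r_0$
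\begin{equation}\label{cap}
\psi(x)\le\psi(x^\lambda)\qquad\text{for }x\in\Omega\cap B_\lambda(\bar x).
\end{equation}
This is a closed condition on $\lambda$, and it is empty for $\lambda=r_0$. Assume it for some $\lambda$. Then $u\ge u^\lambda$ outside $B_\lambda(\bar x)$, so $u-u^\lambda$ is superharmonic on the inverted cap by \eqref{K1} and \eqref{K2}. It is positive on the image of $\partial\Omega\cap B_\lambda(\bar x)$, which touches every component of the inverted cap. Thus \eqref{cap} is strict on $\overline\Omega\cap B_\lambda(\bar x)$, and $\partial_r\psi>0$ on $\overline\Omega\cap\partial B_\lambda(\bar x)$ by Hopf's lemma. By compactness, \eqref{cap} persists for slightly larger $\lambda$. This proves the claim, and shows that $\partial_r\psi>0$ in $\Omega\cap B_{2r_0}(\bar x)$.

Let $\dist(x,\partial\Omega)<r_0/4$, and let $e$ be a unit vector within $1/10$ of the inner normal at the nearest boundary point. For small $r_0$, the ray $x-te$, $t>0$, contains a point $\bar x$ as above with $|x-\bar x|<3r_0/2$. Hence $u(x)\le Cu(x+te)$ for $0<t<r_0/2$, and integration over this cone gives $u(x)\le CI$. Where $\dist(x,\partial\Omega)<r_0/8$, it follows that $V[u]\le C(I^p+\int u^p)$, and so $F(u)\le CI$ by \eqref{test}. The integral of $F(u)$ over the rest of $\Omega$ is also controlled by \eqref{test}.
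\end{proof}

Now let $u_n$ solve \eqref{E} with $\e_n\le\e_1$ and $M_n:=\|u_n\|_\infty=\delta_n^{-(N-2)/2}\to\infty$. For $x_n\in\Omega$ and $0<\varrho_n\le\delta_n$, the function $v_n(y)=u_n(x_n+\varrho_ny)/M_n\le1$ satisfies
\begin{equation}\label{resc}
-\Delta v_n=\kappa_nF(v_n)+\e_n\varrho_n^2v_n,\qquad \kappa_n=(\varrho_n/\delta_n)^{N+2-\mu}\le1 .
\end{equation}

\begin{Lem}\label{spheres}
Let $\overline{B_\rho(x_n)}\subset\Omega$ and $R_n=\rho/\varrho_n$, and suppose that $v_n\to v$ locally uniformly. If
\[
\liminf_{n\to\infty}R_n^{N-2}\min_{|y|=R_n}v_n>\bar\lambda^{N-2}v(0),
\]
then $v^{\bar\lambda}\le v$ outside $B_{\bar\lambda}$, the inversion being centered at $0$.
\end{Lem}

\begin{proof}
Write $R=R_n$. For $0<\lambda\le\bar\lambda$ and $\lambda\le|y|\le R$ put
\[
w_\lambda=v_n-v_n^\lambda-h_\lambda,\qquad h_\lambda(y)=C_1\lambda^{2N-\mu+2}R^{-N}\big(1-(\lambda/|y|)^\sigma\big)\ge0 .
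\]
Suppose that $w_\lambda\ge0$. Since $v_n^\lambda\le(\lambda/|y|)^{N-2}$, formula \eqref{K1} gives
\[
V[v_n]-V[v_n^\lambda]\ge-A\int_{|y'|>R}|y-y'|^{-\mu}(\lambda/|y'|)^{2N-\mu}dy'\ge-C\lambda^{2N-\mu}R^{-N}.
\]
By \eqref{K2}, for a suitable $C_1=C_1(N,\mu)$,
\[
-\Delta w_\lambda\ge\lambda^{2N-\mu}R^{-N}\Big[C_1\sigma(N-2-\sigma)(\lambda/|y|)^{\sigma+2}-C(\lambda/|y|)^{N-\mu+2}\Big]\ge0 .
\]
On $|y|=R$ we have $v_n^\lambda+h_\lambda\le R^{2-N}(\bar\lambda^{N-2}v(0)+o(1))$. Fix $n$ so large that $w_\lambda>0$ there for all $\lambda\le\bar\lambda$. Then $w_\lambda\ge0$ implies $w_\lambda>0$ for $|y|>\lambda$ and $\partial_rw_\lambda>0$ on $|y|=\lambda$. Hence the set of $\lambda\in(0,\bar\lambda]$ with $w_\lambda\ge0$ is open, and it is clearly closed.

This set contains all small $\lambda$. Indeed, let $L$ be the Lipschitz constant of $\log v_n$ on $\overline{B_R}$. For small $\lambda$, the inequality $2L(t-\lambda)\le(N-2-\sigma)\log(t/\lambda)$ holds at $t=\lambda$ and $t=R$, hence on $[\lambda,R]$ by concavity. As $|y-y^\lambda|\le2(|y|-\lambda)$, we get $v_n^\lambda\le(\lambda/|y|)^\sigma v_n$, and so $w_\lambda\ge0$ for small $\lambda$. Therefore $w_{\bar\lambda}\ge0$, and we let $n\to\infty$.
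\end{proof}

\subsection{The blow-up profile}

\begin{Lem}\label{profile}
Along a subsequence, $\int F(u_n)\le C/M_n$, and there are numbers $t_1=1$, $t_2,\dots,t_k\ge1$ and points $x_n^i\to x^i\in\Omega$, with $x^1,\dots,x^k$ distinct, such that
\begin{equation}\label{dec}
\Big\|u_n-\sum_{i=1}^kU_{x_n^i,t_i\delta_n}\Big\|_{L^q(\R^N)}=o\big(M_n\delta_n^{N/q}\big)\qquad\text{for }\frac N{N-2}<q\le\infty .
\end{equation}
\end{Lem}

\begin{proof}
We pass to subsequences freely. By Lemma \ref{bdry}, points where $u_n\ge cM_n$ lie in $K_0$ for large $n$.

{\bf Step 1.} We bound $\int F(u_n)$. Let $x_n$ be a maximum point. Take the largest $\varrho_n\le\delta_n$ for which
\[
\kappa_nV[v_n](0)=(\varrho_n/\delta_n)^2\delta_n^{\mu/2}V[u_n](x_n)\le1 .
\]
Equality holds if $\kappa_n<1$. Since $v_n\le1$, we have
\begin{equation}\label{VH}
V[v_n](y)\le3^\mu V[v_n](y')+Cr^{N-\mu}\qquad\text{for }y,y'\in B_r .
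\end{equation}
So $\kappa_nV[v_n]$ is locally bounded, and $v_n\to v$ in $C^1_{\rm loc}$. The limit is superharmonic with $v(0)=1$, hence positive. Also $\kappa_nV[v_n]\ge c$ on $B_1$: this is clear if $\kappa_n\ge c$, and follows from \eqref{VH} if $\kappa_n\to0$. Thus $v$ is not constant.

Suppose that $\int u_n/(M_n\varrho_n^{N-2})\to\infty$. By Lemma \ref{bdry}, Lemma \ref{spheres} then applies at every center $x_n+\varrho_ny_0$ and for every $\bar\lambda$. Letting the spheres tend to the hyperplane bisecting two given points $y,y'$, we find $v(y')\le v(y)$. So $v$ is constant, a contradiction.

Lemma \ref{bdry} now gives $\int\kappa_nF(v_n)=\int F(u_n)/(M_n\varrho_n^{N-2})\le C$. Since $v_n\le C\Gamma_0*(\kappa_nF(v_n))$, the sequence $v_n$ is bounded in weak $L^{N/(N-2)}$. As $v_n\le1$, it is bounded in $L^q$ for all $q>\frac N{N-2}$, including $q=p$. Hence $V[v_n]\le C$, which forces $\kappa_n\ge c$. All these bounds therefore hold with $\varrho_n=\delta_n$, the scale that we use from now on.

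{\bf Step 2.} We extract the bubbles. Rescale about any points where $u_n\ge cM_n$. By the $L^p$ bound and the decay of $|y|^{-\mu}$, we have $V[v_n]\to V[v]$ locally uniformly. So $-\Delta v=F(v)$, and $v=U_{y_0,t}$ by \cite{DLQ}. Here $t\ge1$ because $v\le1$, and after moving the points $y_0=0$. At a maximum point $t=1$.

Start with the maximum points. If \eqref{dec} fails for $q=\infty$ with the bubbles found so far, there are points where $u_n\ge cM_n$ whose distance to all previous centers, divided by $\delta_n$, tends to infinity. They give a new bubble. Each bubble contributes $at^{(N-2)/2}\ge a$ to the limit of $M_n\int F(u_n)$, so the process stops. Interpolation gives \eqref{dec} for the other $q$.

{\bf Step 3.} The limit points are distinct. For $\bar\lambda>t_i$, the Kelvin transform of $U_{0,t_i}$ exceeds $U_{0,t_i}$ near infinity. So Lemma \ref{spheres} shows that, for small $\rho$,
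\[
\liminf_{n\to\infty}\ \rho^{N-2}M_n\min_{|x-x_n^i|=\rho}u_n\le t_i^{\frac{N-2}2}.
\]
If $x^j=x^i$ with $j\ne i$, then $u_n\ge G_0F(u_n)$ bounds the left side from below by $(1-C\rho^{N-2})\big(t_i^{(N-2)/2}+t_j^{(N-2)/2}\big)$. This is impossible for small $\rho$.
\end{proof}

We define the \emph{center} $\xi$ and the \emph{scale} $\ell$ of a solution $u$ by
\begin{equation}\label{param}
\int F(u)=a\,\ell^{\frac{N-2}2},\qquad\int(x-\xi)F(u)\,dx=0 .
\end{equation}

\begin{Lem}\label{one}
Let $u_n$ blow up at $x_0$, with centers $\xi_n$ and scales $\ell_n$. Then $x_0\in\Omega$, $\xi_n\to x_0$ and $\ell_n\to0$. The functions $\ell_n^{(N-2)/2}u_n(\xi_n+\ell_n\,\cdot)$ are bounded by $CU$ and converge uniformly to $U$.
\end{Lem}

\begin{proof}
It suffices to argue along subsequences. By \eqref{blow}, $k=1$ and $x^1=x_0$ in Lemma \ref{profile}. Thus $v_n=u_n(x_n^1+\delta_n\,\cdot)/M_n\to U$ in $L^\infty\cap L^{2^\ast}$. Let $w_n$ be the Kelvin transform of $v_n$ in the unit sphere. Each $w_n$ is bounded, because $v_n$ has compact support. Moreover $w_n\to U$ in $L^{2^\ast}$, and $w_n\le C\Gamma_0*F(w_n)$, since this inequality is invariant under inversion.

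The Hardy--Littlewood--Sobolev inequality gives $F(w_n)\to g_0$ in $L^{2N/(N+2)}$, and \eqref{Hed2} gives $\|F(w_n)\|_\infty\le C\|w_n\|_\infty^{(N+2)/(N-2)}$. Applying \eqref{Hed} to $F(w_n)-g_0$ with $\beta=N-2$ and $\vartheta=\frac4{N+2}$, we get
\[
\|w_n\|_\infty\le C+o(1)(1+\|w_n\|_\infty).
\]
So $w_n\le C$, and $v_n\le CU$. By dominated convergence, $\int F(v_n)\to a$ and $\int yF(v_n)\to0$. Hence $\ell_n/\delta_n\to1$ and $\xi_n-x_n^1=o(\delta_n)$, which proves the lemma.
\end{proof}

\section{Local uniqueness and the number of blow-up solutions}

\subsection{Estimates for the deformed Green function}
Let $x_0=0$ and $\overline{B_{6\rho}}\subset\Omega$. Fix a radial function $\chi\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$. For $z=(\xi,s)\in\CC^N\times\CC$ put
\[
\Phi_z(x)=x+\chi(x)(\xi+sx).
\]
For small real $z$ this is a diffeomorphism of $\Omega$. For complex vectors write $[w]=(\sum w_j^2)^{1/2}$, with the principal branch. Then
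\begin{equation}\label{len}
[\Phi_zx-\Phi_zx']=|x-x'|\,(1+O(|z|)),
\end{equation}
and the left side equals $(1+s)|x-x'|$ for $x,x'\in B_\rho$.

\begin{Lem}\label{kernel}
The function $H_\e$ extends holomorphically, with uniform bounds, to a fixed complex neighborhood of $\overline{B_{4\rho}}\times\overline{B_{4\rho}}$. For $x\ne x'$ in $\Omega$, the values of $G_\e$, $\cB_\e$ and $\cD_\e$ at $(\Phi_zx,\Phi_zx')$ extend holomorphically to $z$ in a fixed ball about $0$. The last two are $O(|x-x'|^{1-N})$, and
\begin{equation}\label{Grel}
G_\e(\Phi_zx,\Phi_zx')=G_\e(x,x')\,(1+O(|z|)).
\end{equation}
\end{Lem}

\begin{proof}
If $\Delta h+\beta h=0$, then $h(x)e^{\sqrt\beta t}$ is harmonic. So, by Poisson's formula, $h$ extends to a complex neighborhood of any compact subset of its domain, with modulus at most $C\sup|h|$. The neighborhood and $C$ are uniform for bounded $\beta$. This applies to $H_\e$ on $B_{5\rho}\times B_{5\rho}$. For $x,x'\in B_{4\rho}$ the other assertions now follow from \eqref{Gamma}, \eqref{len} and $G_\e(x,x')\ge c|x-x'|^{2-N}$.

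Otherwise we may assume $|x'|\ge4\rho$, so that $\Phi_zx'=x'$, and only $x\in B_{2\rho}$ needs attention. On $B_{3\rho}$, the solution $G_\e(\cdot,x')$ is at most $CG_\e(x,x')$ by Harnack's inequality, and the solution $\nabla_{x'}G_\e(\cdot,x')$ is bounded. We extend both and use Cauchy's estimates.
\end{proof}

Let $\delta>0$ be small. For $y\in\Omega_\delta=\Omega/\delta$ put
\[
\ell=(1+s)\delta,\qquad Y=Y(y)=\Phi_z(\delta y),\qquad J(y)=(1+s)^{-N}\det D\Phi_z(\delta y),
\]
and write $Y'=Y(y')$. Thus $Y=\xi+\ell y$ and $J=1$ for $|y|<\rho/\delta$, and $|Y-\xi|$ is comparable to $\delta|y|$ everywhere. Let $\cX$ be the Banach space of measurable $g:\R^N\to\CC$ with
\[
\|g\|=\sup\ \jp{y}^{N+3/2}|g(y)|<\infty .
\]
For $g$ near $g_0$ and $y\in\Omega_\delta$ define
\begin{equation}\label{vF}
v(y)=\ell^{N-2}\int_{\Omega_\delta}G_\e(Y,Y')g(y')\,dy',\qquad
\cF(g)(y)=A\,J(y)v^{p-1}(y)\int_{\Omega_\delta}\frac{\ell^\mu v^p(y')J(y')}{[Y-Y']^\mu}\,dy',
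\end{equation}
and let both functions vanish outside $\Omega_\delta$. For real $z$ and $g$, a change of variables shows the following. If $f$ is defined on $\Omega$ by
\begin{equation}\label{pull}
g(y)=\ell^{\frac{N+2}2}J(y)f(Y),
\end{equation}
and $u=G_\e f$, then $v(y)=\ell^{(N-2)/2}u(Y)$ and $\cF(g)(y)=\ell^{(N+2)/2}J(y)F(u)(Y)$. We compare $\cF$ with $\cF_0(g)=F(\Gamma_0*g)$.

\begin{Lem}\label{Fest}
There is $r>0$ such that, for small $\delta$, the maps $\cF$ and $\cF_0$ are holomorphic in $(g,z)$ for $\|g-g_0\|<2r$, $|z|<2r$, with values in $\cX$. In this range $|v|\le CU$, $|v-\Gamma_0*g|\le C\delta\jp{y}U$, and
\begin{equation}\label{FF0}
|\cF(g)-\cF_0(g)|\le C\jp{y}^{-N-2}\min\{1,(\delta\jp{y})^\sigma\},\qquad|\cF_0(g)-g_0|\le C\|g-g_0\|\jp{y}^{-N-2}.
\end{equation}
In particular $\|\cF(g)-\cF_0(g)\|\le C\delta^\sigma$.
\end{Lem}

\begin{proof}
We repeatedly use
\begin{equation}\label{conv}
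|\cdot|^{-\beta}*\jp{\cdot}^{-\beta'}\le C\jp{\cdot}^{-\beta}\qquad(0\le\beta<N<\beta').
\end{equation}
It shows that $v_0:=\Gamma_0*g=U(1+O(\|g-g_0\|))$, which gives the assertions about $\cF_0$.

Let $W$ and $W_1$ be the images under $G_\e$ of $\delta^{-N}g_0(\cdot/\delta)$ and $\delta^{-N}\jp{\cdot/\delta}^{-N-3/2}$. We claim that $W_1\le CW$ in $\Omega$. In $B_\rho$ both are comparable to $(\delta+|x|)^{2-N}$. Outside $B_\rho$, Harnack's inequality gives
\[
W\ge cG_\e(\cdot,0),\qquad W_1\le CG_\e(\cdot,0)+C\delta^{3/2}G_\e1,
\]
and $G_\e1\le C\dist(\cdot,\partial\Omega)\le CG_\e(\cdot,0)$. This proves the claim. With \eqref{Grel} it gives
\begin{equation}\label{sector}
v(y)=\delta^{N-2}W(\delta y)\big(1+O(|z|+\|g-g_0\|)\big),\qquad0<\delta^{N-2}W(\delta y)\le CU(y),
\end{equation}
uniformly in $\Omega_\delta$. So, for small $r$, the principal powers in \eqref{vF} are defined and $|\cF(g)|\le Cg_0$. Being bounded and holomorphic at each point $y$, the map $\cF$ is holomorphic into $\cX$.

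The remaining estimates are now trivial for $|y|\ge\rho/(2\delta)$, so let $|y|<\rho/(2\delta)$. For $|y'|<\rho/\delta$, Lemma \ref{kernel} and \eqref{Gamma} give
\[
\ell^{N-2}G_\e(Y,Y')=\Gamma_0(|y-y'|)+O(\delta|y-y'|^{3-N}).
\]
The other $y'$ contribute $O(\delta^{N-1/2})$ to $v$ and to $v_0$. Hence $|v-v_0|\le C\delta\jp{y}U$. As $v_0/U$ is close to $1$, it follows that $|v^q-v_0^q|\le CU^q\min\{1,\delta\jp{\cdot}\}$ on $\R^N$ for $q=p-1$ and $q=p$. The second integral in \eqref{vF} therefore differs from $|\cdot|^{-\mu}*v_0^p$ by at most
\[
C\delta^\sigma\int|y-y'|^{-\mu}\jp{y'}^{\mu+\sigma-2N}dy'\le C\delta^\sigma\jp{y}^{-\mu},
\]
because $\sigma<N-\mu$. This proves \eqref{FF0}. The last assertion holds since $\sigma\le\frac12$.
\end{proof}

\subsection{The holomorphic reduction}
Let $\phi_0=y\cdot\nabla U+\frac{N-2}2U$, $\phi_j=\partial_jU$ for $1\le j\le N$, and $Z_j=\one_{B_1}\phi_j$. Consider the following system for $(g,c)\in\cX\times\CC^{N+1}$:
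\begin{equation}\label{aux}
g=\cF(g)+\sum_{j=0}^Nc_jZ_j,\qquad\int_{\Omega_\delta}g=a,\qquad\int_{\Omega_\delta}\frac{Y-\xi}{\ell}\,g=0 .
\end{equation}

\begin{Lem}\label{red}
There is $r_1>0$ such that, for small $\delta$ and $|z|<2r$, system \eqref{aux} has exactly one solution with $\|g-g_0\|+|c|\le r_1$. It is holomorphic in $z$ and real for real $z$, and
\begin{equation}\label{gg0}
|g-g_0|\le C\jp{y}^{-N-2}\min\{1,(\delta\jp{y})^\sigma\}.
\end{equation}
\end{Lem}

\begin{proof}
The map $T_0(g,c)=\big(g-\cF_0(g)-\sum c_jZ_j,\ \int g-a,\ \int yg\big)$ vanishes at $(g_0,0)$. The operator $\cF_0'(g_0)h=F'(U)(\Gamma_0*h)$ maps the unit ball of $\cX$ to a locally equicontinuous family bounded by $C\jp{y}^{-N-2}$. So it is compact, and $T_0'(g_0,0)$ is Fredholm of index zero.

Let $(h,c)$ be in the kernel of $T_0'(g_0,0)$. Since $F'(U)$ is symmetric and $\phi_k=\Gamma_0*(F'(U)\phi_k)$, testing the first equation with $\phi_k$ gives $\sum_jc_j\int_{B_1}\phi_j\phi_k=0$. Hence $c=0$. By Lemma \ref{nondeg}, $\Gamma_0*h=\sum b_j\phi_j$. Then $\int h=-\frac{N-2}2ab_0$ and $\int y_jh=-ab_j$, so $h=0$. Thus $T_0'(g_0,0)$ is invertible.

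By Lemma \ref{Fest}, system \eqref{aux} has the form $T_0+T_1=0$, where $T_1$ is holomorphic and $O(\delta^\sigma)$ on a fixed ball. By Cauchy's estimates its derivative is $O(\delta^\sigma)$ on a smaller ball. Hence $\mathrm{Id}-T_0'(g_0,0)^{-1}(T_0+T_1)$ is a contraction of a ball of fixed radius $r_1$ about $(g_0,0)$, and its fixed point satisfies $\|g-g_0\|+|c|\le C\delta^\sigma$. The iterates of $(g_0,0)$ are holomorphic in $z$ and real for real $z$, and so is their limit. Finally, \eqref{gg0} follows from the first equation in \eqref{aux} and \eqref{FF0}.
\end{proof}

With this $g$ we define the holomorphic functions
\begin{align*}
P(z)&=a^{-2}\iint_{\Omega_\delta\times\Omega_\delta}\cB_\e(Y,Y')\,g(y)g(y')\,dy\,dy'\in\CC^N,\\
Q(z)&=a^{-2}\iint_{\Omega_\delta\times\Omega_\delta}(\cD_\e+\xi\cdot\cB_\e)(Y,Y')\,g(y)g(y')\,dy\,dy'\in\CC .
\end{align*}
For real $z$, let $f_z$ be given by \eqref{pull}, and put $u_z=G_\e f_z$. All these objects depend also on $\delta$ and $\e$. By \eqref{sector},
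\begin{equation}\label{uz}
0<u_z\le CU_{\xi,\delta}\ \text{ in }\Omega,\qquad u_z(\xi)\ge c\,\delta^{-\frac{N-2}2}.
\end{equation}

\begin{Lem}\label{equiv}
{\rm(a)} Let $\delta$ be small and $z$ real. Then $u_z$ solves \eqref{E} if and only if $P(z)=0$ and $Q(z)=0$. In that case its center is $\xi$ and its scale is $(1+s)\delta$. In particular, distinct real zeros give distinct solutions.

{\rm(b)} Let $u_n$ blow up at $0$, with centers $\xi_n$ and scales $\ell_n$. If $\delta=\delta(n)$ is chosen with $\ell_n/\delta\to1$, then $u_n=u_{z_n}$ for large $n$, where $z_n=(\xi_n,\ell_n/\delta-1)$.
\end{Lem}

\begin{proof}
(a) We have $f_z-F(u_z)=\ell^{-(N+2)/2}\sum c_jZ_j((\cdot-\xi)/\ell)$, so $u_z$ is a solution exactly when $c=0$. By \eqref{PTD}, the vanishing of $P$ and $Q$ is equivalent to
\[
\sum_jc_j\int Z_j\nabla v=0,\qquad\sum_jc_j\int Z_j\Big(y\cdot\nabla v+\frac{N-2}2v\Big)=0 .
\]
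As $\delta\to0$ we have $v\to U$ uniformly on $B_2$, where $-\Delta v=g+\e\ell^2v$ is bounded. So $v\to U$ in $C^1(\overline{B_1})$, and the matrix of this linear system tends to the invertible matrix $(\int_{B_1}\phi_j\phi_k)$. The constraints in \eqref{aux} then become \eqref{param}.

(b) Define $g_n$ by \eqref{pull} with $f=F(u_n)$. Then $(g_n,0)$ solves \eqref{aux}. By Lemma \ref{one}, $|g_n|\le C\jp{y}^{-N-2}$ and $g_n\to g_0$ locally uniformly. Hence $g_n\to g_0$ in $\cX$, and the uniqueness in Lemma \ref{red} applies.
\end{proof}

\begin{Lem}\label{expand}
There is a constant $\kappa=\kappa(N)$, positive if $N\ne4$, with the following property. Put
\[
L_\e(\delta)=\begin{cases}-\kappa\e\delta&(N=3),\\ \e(\kappa-\log\delta)/a&(N=4),\\ \kappa\e\delta^{4-N}&(N\ge5),\end{cases}
\qquad\theta=-\delta L_\e'(\delta),\qquad q(s)=\int_0^s(1+t)^{3-N}dt .
\]
Then, as $\delta\to0$, uniformly for complex $|z|\le r$ and $0<\e\le\e_1$,
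\begin{align}
P(z)&=\nabla\cR_\e(\xi)+O(\delta^{3/2}),\label{Pexp}\\
Q(z)&=L_\e(\delta)-\theta q(s)-(N-2)\cR_\e(\xi)+o(\theta)+O(\delta^{3/2}).\label{Qexp}
\end{align}
\end{Lem}

\begin{proof}
Let $E=B_{\rho/\delta}$. In the variable $x=\delta y$, the measure $g\,dy$ has density $O(\delta^{3/2})$ outside $B_\rho$. The kernels are $O(|x-x'|^{1-N})$, so the complement of $E\times E$ contributes $O(\delta^{3/2})$ to $P$ and $Q$. By the constraints in \eqref{aux} and the bound $\|g\|\le C$,
\[
\int_Eg=a+O(\delta^{3/2}),\qquad\int_E(Y-\xi)g=O(\delta^{3/2}),\qquad\int_E|Y-\xi|^2|g|=O(\delta^{3/2}).
\]
Taylor expansion of $\cB_\e$ at $(\xi,\xi)$ gives \eqref{Pexp}. Next, with $\Lambda_\e(t)=t\Gamma_\e'(t)+(N-2)\Gamma_\e(t)$,
\[
\cD_\e+\xi\cdot\cB_\e=\Lambda_\e([x-y])-\big((x-\xi)\cdot\nabla_x+(y-\xi)\cdot\nabla_y+N-2\big)H_\e .
\]
So the same expansion gives
\[
Q=a^{-2}\iint_{E\times E}\Lambda_\e(\ell|y-y'|)g(y)g(y')-(N-2)\cR_\e(\xi)+O(\delta^{3/2}).
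\]
The first terms of $a\Gamma_\e(t)$ are $t^{-2}-\frac\e2\log t$ for $N=4$, and $t^{2-N}+\frac{\e t^{4-N}}{2(N-4)}$ otherwise. Hence, for bounded $t$ in a sector about the positive axis,
\[
a\Lambda_\e(t)=\begin{cases}-\e t+O(\e|t|^3)&(N=3),\\ -\e(\log t+\frac12)+O(\e|t|)&(N=4),\\ \frac{\e}{N-4}t^{4-N}+O(\e|t|^{5-N})&(N\ge5).\end{cases}
\]
Since $\|g-g_0\|\to0$, the first term of $Q$ equals $L_\e(\ell)+o(\theta)$, where
\[
\kappa=\frac{a^{-3}}{|N-4|}\iint\frac{g_0(y)g_0(y')}{|y-y'|^{N-4}}\quad(N\ne4),\qquad
\kappa=-\frac12-a^{-2}\iint g_0(y)g_0(y')\log|y-y'|\quad(N=4).
\]
For $N=4$ we have also used $(\int_Eg-a)\log\ell\to0$. Finally, $L_\e(\ell)=L_\e(\delta)-\theta q(s)$.
\end{proof}

\subsection{The counting result}
Write $\tau=\e-\e_0$. For an admissible pair $(0,\e_0)$ and small $\tau>0$, define $\delta_\e>0$ by
\begin{equation}\label{deltae}
L_\e(\delta_\e)=(N-2)\cR_\e(0),
\end{equation}
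and let $\theta_\e$ be the corresponding value of $\theta$.
\begin{itemize}
\item If $N=3$, then $\e_0>0$ and $\partial_\e\cR_\e(0)=-\int G_\e(0,y)^2dy<0$. So $\delta_\e$ and $\theta_\e$ are comparable to $\tau$.
\item If $N=4$, then $\delta_\e$ is comparable to $\exp(-2a\cR_0(0)/\e)$, and $\theta_\e=\tau/a$.
\item If $N\ge5$, then $\delta_\e$ is comparable to $\e^{1/(N-4)}$, and $\theta_\e$ has a positive limit.
\end{itemize}
In all cases
\begin{equation}\label{theta}
\tau=O(\theta_\e),\qquad\delta_\e^{3/2}=o(\theta_\e).
\end{equation}

The \L ojasiewicz inequality \cite{Lo} states that a real analytic function $h$ with $h(0)=0$ satisfies $|h|^\vartheta\le C|\nabla h|$ near $0$, for some $\vartheta\in(\frac12,1)$. Applied to $|\cR_{\e_0}-\cR_{\e_0}(0)|^2$ on $\CC^N=\R^{2N}$, it gives $|\cR_{\e_0}(\xi)-\cR_{\e_0}(0)|^{2\vartheta-1}\le C|\nabla\cR_{\e_0}(\xi)|$. Since $\cR_\e(\xi)$ is analytic in $(\xi,\e)$, it follows that
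\begin{equation}\label{Loj}
\cR_\e(\xi)-\cR_\e(0)=o\big(|\nabla\cR_{\e_0}(\xi)|+|\tau|\big)\qquad\text{as }\xi\to0\text{ in }\CC^N,\ \tau\to0 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Lemma \ref{one}, $x_0\in\Omega$, and we take $x_0=0$. Lemmas \ref{equiv} and \ref{expand}, with $\delta=\ell_n$ and $s=0$, give
\begin{equation}\label{nec}
\nabla\cR_{\e_n}(\xi_n)=O(\ell_n^{3/2}),\qquad L_{\e_n}(\ell_n)=(N-2)\cR_{\e_n}(\xi_n)+o\big(\ell_n|L_{\e_n}'(\ell_n)|\big)+O(\ell_n^{3/2}).
\end{equation}
Letting $n\to\infty$, we see that $(0,\e_0)$ is admissible. By \eqref{Loj},
\begin{equation}\label{nec2}
\cR_{\e_n}(\xi_n)=\cR_{\e_n}(0)+o(|\tau_n|+\ell_n^{3/2}).
\end{equation}
We claim that $\ell_n/\delta_{\e_n}\to1$. For $N\ge5$ this is immediate from \eqref{nec}. For $N=4$, \eqref{nec} first gives $\e_n\log(1/\ell_n)\to2a\cR_0(0)>0$, so $\ell_n=o(\e_n)$. Then \eqref{nec} and \eqref{nec2} give $\e_n\log(\delta_{\e_n}/\ell_n)=o(\e_n)$. For $N=3$ they give
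\[
\kappa\e_n\ell_n(1+o(1))=-\cR_{\e_n}(0)+o(|\tau_n|)=\tau_n\Big(\int G_{\e_0}(0,y)^2dy+o(1)\Big),
\]
which shows that $\tau_n>0$ and proves the claim. The theorem now follows from Lemma \ref{one}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Take $\delta=\delta_\e$. Since $m<\infty$, we can decrease $r$ so that $z=0$ is the only complex zero of $(\nabla\cR_{\e_0}(\xi),q(s))$ with $|z|\le r$. For $0\le t\le1$ consider the holomorphic maps
\[
\Psi_t(z)=(1-t)\big(\nabla\cR_{\e_0}(\xi),\,q(s)\big)+t\big(P(z),\,-Q(z)/\theta_\e\big).
\]
By \eqref{Qexp}, \eqref{deltae} and \eqref{theta},
\begin{equation}\label{Qn}
-Q(z)/\theta_\e=q(s)+(N-2)\frac{\cR_\e(\xi)-\cR_\e(0)}{\theta_\e}+o(1)\qquad\text{as }\tau\downarrow0 .
\end{equation}
Suppose that $\Psi_t(z)=0$ with $|z|\le r$. By \eqref{Pexp} and \eqref{theta}, $|\nabla\cR_{\e_0}(\xi)|\le C(\tau+\delta_\e^{3/2})\le C\theta_\e$. Hence $\xi\to0$, and the quotient in \eqref{Qn} is $o(1)$ by \eqref{Loj}. So $q(s)=o(1)$. Thus all zeros of all the maps $\Psi_t$ tend to $0$ as $\tau\downarrow0$, and $\Psi_0$ and $\Psi_1$ have the same Brouwer degree on $\{|z|<r\}$.

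We use the following standard fact \cite[\S5]{AGV}. A holomorphic map from a closed ball of $\CC^n$ to $\CC^n$ with no zero on the boundary has finitely many zeros, and the local degree at each of them is the dimension of its local algebra, a positive integer. Since $q'(0)=1$, the degree of $\Psi_0$ is $m$. Therefore $(P,Q)$ has exactly $m$ complex zeros in the ball, counted with multiplicity.

Arguing by contradiction with the claim $\ell_n/\delta_{\e_n}\to1$ above and Lemma \ref{equiv}(b), we find $\eta_0>0$ such that, for $\eta\le\eta_0$ and $0<\tau<\eta_0$, every element of $\cS_\e(0,\eta)$ is of the form $u_z$ with $z$ real and $|z|<r$. Conversely, fix $\eta$. For small $\tau$ every real zero gives an element of $\cS_\e(0,\eta)$, by \eqref{uz} and because the zeros tend to $0$. By Lemma \ref{equiv}(a),
\begin{equation}\label{bij}
\#\,\cS_\e(0,\eta)=\#\{z\in\R^{N+1}:\ |z|<r,\ P(z)=0,\ Q(z)=0\}\le m .
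\end{equation}
As $P$ and $Q$ are real for real $z$, the non-real zeros come in conjugate pairs of equal multiplicity. So there is a real zero if $m$ is odd.
\end{proof}

\subsection{Convex domains}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
By Lemma \ref{Hess}, $\cR_0$ is convex and has a unique critical point, which is nondegenerate. We take it as the origin, so that $x\cdot\nabla\cR_0(x)\ge0$. The function $\cD_0(\cdot,y)$ is harmonic in $\Omega$, with boundary values $(x\cdot\nu)\partial_\nu G_0<0$. Hence
\begin{equation}\label{Dneg}
(x\cdot\nabla_x+y\cdot\nabla_y)G_0<\cD_0<0 .
\end{equation}
By Theorems \ref{T1} and \ref{T2}, it suffices to show that every sequence of solutions with $\e_n\to0$ has a subsequence which blows up at a single point.

From \eqref{E} we get $M_n\le CM_n^{2p-1}$, so $M_n\ge c$. If $M_n$ were bounded, a subsequence would converge to a positive solution with $\e=0$, contrary to \eqref{PTD} and \eqref{Dneg}. So Lemma \ref{profile} applies, and we must exclude $k\ge2$.

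{\bf Step 1.} We show that $u_n\le C/M_n$ locally in $\overline\Omega\setminus\{x^1,\dots,x^k\}$. Let $\varpi$ be the distance to $\bigcup B_{\rho}(x^i)$, with $\rho>0$ arbitrary. Let $\varpi^{N-2}u_n$ attain its maximum at $\bar x$, and put $\bar\varpi=\varpi(\bar x)$ and $b=u_n(\bar x)$. By \eqref{dec}, $b=o(M_n)$, $\|u_n\|_{2^\ast}\le C$ and $\int u_n^p\le CM_n^{-\mu/(N-2)}$.

Suppose that $\bar\varpi^{2-N}/M_n=o(b)$. On $B_{\bar\varpi/2}(\bar x)$ we have $u_n\le Cb$. So \eqref{Hed2} gives, on $B_{\bar\varpi/4}(\bar x)$,
\[
V[u_n]\le Cb^{\frac\mu{N-2}}+C\bar\varpi^{-\mu}\int u_n^p\le Cb^{\frac\mu{N-2}},\qquad F(u_n)\le Cb^{\frac{N+2}{N-2}}.
\]
Split $\Gamma_0*F(u_n)(\bar x)$ at radius $\bar\varpi/4$, and use \eqref{Hed} with $q=1$ and $\int F(u_n)\le C/M_n$. We obtain
\[
b\le C\bar\varpi^{2-N}/M_n+Cb\,(b/M_n)^{2/N}=o(b),
\]
which is absurd. Hence $\varpi^{N-2}u_n\le C/M_n$.

{\bf Step 2.} The functions $M_nF(u_n)$ and $\delta_n^{-\mu/2}u_n^p$ are bounded in $L^1$. By Step 1, away from the points $x^i$ they are $O(\delta_n^2)$ and $O(\delta_n^{N-\mu})$ respectively. Along a subsequence they converge to sums of point masses $m_i$ and $n_i$ at the $x^i$, and $m_i,n_i>0$ by \eqref{dec}.

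Apply \eqref{PX} with $f=F(u_n)$ and a field $X$ equal to the constant vector $x^i$ near $x^i$. Near $(x^i,x^i)$ the first kernel is $-x^i\cdot\cB_{\e_n}$ and the second vanishes. Everywhere they are $O(|x-y|^{1-N})$ and $O(|x-y|^{-\mu})$. Therefore
\[
0=M_n^{-2}(S_1+o(1))+\delta_n^\mu(S_2+o(1)),
\]
where
\[
S_1=-\sum_im_i^2\,x^i\cdot\nabla\cR_0(x^i)+\sum_{i\ne j}m_im_j\,(x^i\cdot\nabla_x+x^j\cdot\nabla_y)G_0(x^i,x^j),\qquad
S_2=-\frac{\mu A}p\sum_{i\ne j}\frac{n_in_j}{|x^i-x^j|^\mu}.
\]
If $k\ge2$, then $S_2<0$, and $S_1<0$ by \eqref{Dneg}. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Write $x=(t,w)\in\R\times\R^{N-1}$. Our domains contain $x_0=0$ and are invariant under permutations and sign changes of the coordinates of $w$. Then $\nabla_w\cR_\e$ vanishes on the $t$-axis, and $D_w^2\cR_{\e_0}(0)$ is a multiple of the identity. If this multiple is nonzero, the components of $\nabla_w\cR_{\e_0}$ generate the same ideal as those of $w$. In that case \emph{the Milnor number is the order of vanishing of $\partial_t\cR_{\e_0}(te_1)$ at $t=0$.}

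By the uniqueness in Lemma \ref{red}, $P(te_1,s)$ is parallel to $e_1$. Take $\delta=\delta_\e$. Then \eqref{Qn} and the Poincar\'e--Miranda theorem give the following criterion, with a small constant $c_0>0$.
\begin{itemize}
\item[(M)] Let $\tau$ be small and $[t_-,t_+]\subset[-r/2,r/2]$. Suppose that $|\cR_\e(te_1)-\cR_\e(0)|\le c_0\theta_\e$ on this interval, and that $P_1(t_-e_1,s)P_1(t_+e_1,s)<0$ for $|s|\le r/2$. Then $(P,Q)$ has a real zero $(te_1,s)$ with $t_-<t<t_+$ and $|s|<r/2$.
\end{itemize}
By \eqref{bij}, it suffices to find $m$ such intervals with disjoint interiors.

\subsection{Domains with small holes}
For $N\ge5$ let $D=\R^N$, and take $\e=0$ in this subsection. For $N=3,4$ let $D=\R\times B'$, where $B'$ is the unit ball of $\R^{N-1}$. Let $\lambda_1'<\lambda_2'<\cdots$ be the radial Dirichlet eigenvalues of $B'$, and take $0\le\e\le\e_1<\lambda_1'$. A superscript $D$ marks the Green and Robin functions of $D$. The function $\cR_\e^D$ does not depend on $t$.

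Choose distinct points $(t_i,\varrho_i)\in\R\times(0,1)$, $1\le i\le n$, and weights $c=(c_i)$ in a compact subset of $(0,\infty)^n$. The \emph{centers} are the points $\zeta=t_ie_1\pm\varrho_ie_k$, $2\le k\le N$, with weights $c_\zeta=c_i$. For small $\gamma>0$ put $L=\gamma^{-2}$. Take a smooth bounded domain between $D\cap B_L$ and $D$, rotationally symmetric about the $t$-axis, and equal to $B_L$ if $N\ge5$. We obtain $\Omega$ by removing from it the closed ball of radius $(\gamma c_\zeta/a)^{1/(N-2)}$ about each center. Put
\[
K_\e(x,y)=\sum_\zeta c_\zeta\,G_\e^D(x,\zeta)G_\e^D(\zeta,y).
\]
For $x\in\Omega$ and $y$ in a fixed small ball about $0$ we have, as $\gamma\to0$, uniformly in $c$ and $\e$,
\begin{equation}\label{holes}
|G_\e^D-G_\e-\gamma K_\e|\le o(\gamma)K_\e+CL^{2-N}.
\end{equation}
Indeed, $G_\e^D-G_\e$ and $\gamma K_\e$ are annihilated by $\Delta_x+\e$ in $\Omega$. Both vanish on $\partial D$, equal $G_\e^D(\zeta,y)(1+o(1))$ on the sphere about $\zeta$, and are $O(L^{2-N})$ on the rest of $\partial\Omega$. So \eqref{holes} follows from the maximum principle. The barrier for the last term is a constant if $N\ge5$, and a positive radial solution of $-\Delta_wh=\e_1h$ on $\overline{B'}$ if $N=3,4$.

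For $N=3,4$, the difference $G_\e^D-G_\e$ is a power series in $\e$. Its coefficients are differences of iterated Green kernels, hence nonnegative. So near $(0,0)$ it is $O(\gamma)$ for complex $|\e|\le\e_1$. Elliptic estimates and Vitali's theorem give
\begin{equation}\label{jets}
\gamma^{-1}\big(\cR_\e(x)-\cR_\e^D(x)\big)\to K_\e(x,x)
\end{equation}
near $x=0$, with all derivatives in $x$ and, for $N=3,4$, in $\e\in[0,\e_1)$. The weights must be positive, and the next lemma shows that this is no restriction.

\begin{Lem}\label{cone}
Let $\mathcal V:\R\times(0,1)\to\R^M$ be continuous, with linearly independent components, and let $\int_\R\mathcal V(t,\varrho)\,dt=0$ for all $\varrho$. Then every vector in $\R^M$ is a finite sum $\sum c_i\mathcal V(t_i,\varrho_i)$ in which all $c_i>0$ and the vectors $\mathcal V(t_i,\varrho_i)$ span $\R^M$.
\end{Lem}

\begin{proof}
A linear functional which is nonnegative on the range of $\mathcal V$ vanishes on it, by integration in $t$, and is therefore zero. So the convex cone generated by the range is $\R^M$. Apply this to the given vector minus the sum of a basis taken from the range.
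\end{proof}

\subsection{Dimensions three and four}
Let $\psi_j$ be the normalized radial eigenfunctions of $B'$, so that $\psi_j(0)\ne0$, and let $\beta_j=(\lambda_j'-\e)^{1/2}$. Separation of variables gives, for $t\ne0$,
\begin{equation}\label{cyl}
\int_{B'}G_\e^D(0,(t,w))^2\,dw=\sum_j\frac{\psi_j(0)^2}{4\beta_j^2}e^{-2\beta_j|t|}.
\end{equation}
For $N=4$ put $\e_*=0$. For $N=3$ we have $\cR_0^D(0)>0$, and $\partial_\e\cR_\e^D(0)\le-\psi_1(0)^2/(4\beta_1^3)$ by \eqref{cyl}. So $\cR_\e^D(0)$ has a unique zero $\e_*\in(0,\lambda_1')$. We take $\e_1>\e_*$.

First, $D_w^2\cR_\e^D(0)$ is positive definite, by the argument of Grossi \cite{Gr2}. The function $e_2\cdot\cB_\e^D(\cdot,0)$ is annihilated by $\Delta+\e$, is odd in $x_2$, and decays at infinity. On $\partial D\cap\{x_2>0\}$ it equals $-\partial_2G_\e^D(\cdot,0)>0$. By the maximum principle and Hopf's lemma, its $x_2$-derivative at $0$, which is $\frac12\partial_2^2\cR_\e^D(0)$, is positive.

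Second, the functions
\begin{equation}\label{Vkl}
(t,\varrho)\mapsto\partial_t^k\partial_\e^l\big[G_\e^D(0,te_1+\varrho e_2)^2\big]_{\e=\e_*},\qquad k\ge1,\ l\ge0,
\end{equation}
have zero integral in $t$ and are linearly independent. Indeed, write a linear relation as $\sum_{l\le l_0}\pi_l(\partial_t)\partial_\e^l[\cdots]=0$, with polynomials $\pi_l$ and $\pi_{l_0}\ne0$. Integrating over $B'$ and using \eqref{cyl}, we get $\sum_jp_j(t)e^{-2\beta_jt}=0$ for $t>0$. Here $p_j$ is a polynomial in which the coefficient of $t^{l_0}$ is a nonzero multiple of $\pi_{l_0}(-2\beta_j)$. Letting $t\to\infty$, we find successively that all $p_j$ vanish. So $\pi_{l_0}$ has infinitely many zeros, which is absurd.

Let $m=2$ if $N=3$, and $m\ge2$ if $N=4$. Put
\[
\Pi(t,\tau)=t^{m-2\lfloor m/2\rfloor}\prod_{j=1}^{\lfloor m/2\rfloor}(t^2-j\tau).
\]
Apply Lemma \ref{cone} to the functions \eqref{Vkl} with $k-1+2l\le m$. It gives centers and weights $c^*$ such that the Taylor series of $\partial_tK_{\e_*+\tau}(te_1,te_1)$ agrees with $\Pi$ in all monomials $t^k\tau^l$ with $k+2l\le m$. Moreover, these coefficients are a surjective linear function of $c$.

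For $N=4$ let $\e_0=0$. For $N=3$ and small $\gamma$, let $\e_0=\e_0(\gamma,c)$ be the zero of the decreasing function $\e\mapsto\cR_\e(0)$. It is continuous in $c$, and tends to $\e_*$ by \eqref{jets}. The corresponding Taylor coefficients of $\gamma^{-1}\partial_t\cR_{\e_0+\tau}(te_1)$ are continuous in $c$, and by \eqref{jets} they converge uniformly near $c^*$ to the linear function above. By Brouwer degree we can fix a small $\gamma$ and $c$ near $c^*$ so that
\[
\partial_t\cR_{\e_0+\tau}(te_1)=\gamma\,\Pi(t,\tau)+O\big((|t|+\sqrt\tau)^{m+1}\big),\qquad D_w^2\cR_{\e_0}(0)>0 .
\]
Thus $(0,\e_0)$ is admissible, with Milnor number $m$.

We have $\delta_\e^{3/2}=o(\tau^{m/2})$ in both dimensions. So, for bounded $T$, \eqref{Pexp} gives
\[
P_1(T\sqrt\tau\,e_1,s)=\gamma\tau^{m/2}\big(\Pi(T,1)+o(1)\big),\qquad\cR_\e(T\sqrt\tau\,e_1)-\cR_\e(0)=O(\tau^{\frac{m+1}2})=o(\theta_\e).
\]
Since $\Pi(\cdot,1)$ has $m$ simple real roots, (M) applies on $m$ disjoint intervals. This proves Theorem \ref{T3} for $N=3,4$.

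\subsection{Dimensions $N\ge5$}
Here $\delta_\e^2$ need not be small compared with $\e$, so we need the next term of $P$. Let $b(x)=e_1\cdot\cB_0(x,0)$. This function is harmonic, with $b(0)=\partial_1\cR_0(0)$ and $2\nabla b(0)=\nabla\partial_1\cR_0(0)$. For a ball $B\Subset\Omega$ centered at $0$ put
\[
I_1=2\int_\Omega G_0(x,0)b(x)\,dx,\qquad I_2=\int_\Omega\Big(\frac{(aG_0(x,0))^{p-1}}{|x|^{\mu}}-\frac{\one_B(x)}{|x|^{N+2}}\Big)b(x)\,dx .
\]
The expression in large parentheses is $O(|x|^{-4})$ near $0$. If $b(0)=0$, then $I_2$ does not depend on $B$, by the mean value property.

\begin{Lem}\label{second}
Let $N\ge5$, $b(0)=0$ and $\nabla b(0)=0$. As $\e,\delta\to0$, uniformly for real $|s|\le r/2$,
\[
P_1(0,s)=\e I_1+2a^{-1}N(N-2)\,\ell^2I_2+o(\e+\delta^2).
\]
\end{Lem}

\begin{proof}
Let $\hat f=f_z/\int f_z$ and $\beta=e_1\cdot\cB_\e$, so that $P_1=\iint\beta(x,y)\hat f(x)\hat f(y)$. We have
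\[
\int\hat f=1,\qquad\int x\hat f=0,\qquad\int|x||\hat f|=O(\delta),\qquad\int|x|^2|\hat f|=O(\delta^{3/2}).
\]
If $x$ or $y$ lies in $B_{3\rho}$, then $\beta(x,y)-\beta(x,0)-\beta(0,y)+\beta(0,0)$ is a fixed bilinear form in $(x,y)$ plus $O(|x||y|(|x|+|y|))$. The remaining pairs contribute $O(\delta^3)$. Also $\beta(x,0)-\beta(0,0)=b(x)+O(\e|x|)$. Hence
\[
P_1=\beta(0,0)+2\int b\hat f+O(\e\delta+\delta^{5/2}).
\]
From $\partial_\e G_\e(x,y)=\int G_\e(x,x')G_\e(x',y)dx'$, an integration by parts gives
\[
\partial_\e\cB_\e(x,y)=\int\big(\cB_\e(x,x')G_\e(x',y)+G_\e(x,x')\cB_\e(x',y)\big)dx' .
\]
So $\beta(0,0)=\e I_1+O(\e^2)$.

Take $B=B_{\rho/2}$, where $a\hat f=\ell^{-N}g(\cdot/\ell)$. By the mean value property,
\[
a\ell^{-2}\int b\hat f=\int b\,\ell^{-2}\big(a\hat f-\one_B\,\ell^{-N}g_0(\cdot/\ell)\big).
\]
By \eqref{gg0} and $|b|\le C|x|^2$, the last integrand is at most $C|x|^{\sigma-N}$ in modulus. For fixed $x\ne0$ we have $\ell^{-(N-2)/2}u_z(x)\to aG_0(x,0)$. By Lemma \ref{Fest} and \eqref{A} we also have
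\[
\ell^{-\mu/2}V[u_z](x)\to A|x|^{-\mu}\int U^p=N(N-2)|x|^{-\mu}.
\]
Since $f_z=F(u_z)$ outside $B_\ell$, it follows that $a\ell^{-2}\hat f(x)\to N(N-2)|x|^{-\mu}(aG_0(x,0))^{p-1}$. Dominated convergence finishes the proof.
\end{proof}

We now compute $I_1$ and $I_2$ for the perforated ball. Let $\varpi(x)$ be the distance from $x$ to the set of centers. By \eqref{holes}, $0<H_0(x,y)\le C(\gamma\varpi^{2-N}+L^{2-N})$ for $y$ near $0$. We use the interior gradient estimate in $y$, and the gradient estimate up to the boundary in $x$ on $\Omega\cap B_{\varpi/2}(x)$. At scale $\varpi$ the boundary is uniformly smooth. The boundary data $\Gamma_0(|x|)$ are constant on $\partial B_L$, and have bounded $C^2$ norm on the small spheres, near which $\gamma\varpi^{2-N}$ is comparable to $1$. We get
\[
|b|\le C(1+\varpi^{-1})(\gamma\varpi^{2-N}+L^{2-N}).
\]
Moreover, away from the centers, $G_0(\cdot,0)\to\Gamma_0$ and
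\[
\gamma^{-1}b(x)\to b_\infty(x)=-\sum_\zeta c_\zeta\,\partial_{\zeta_1}\big[\Gamma_0(|x-\zeta|)\Gamma_0(|\zeta|)\big].
\]
The term $L^{2-N}$ contributes $O(L^{4-N})=o(\gamma)$ to $I_1$. As $\Gamma_0*\Gamma_0$ is a positive multiple of $|\cdot|^{4-N}$, dominated convergence gives
\begin{equation}\label{I1}
\gamma^{-1}I_1\to-C_1\sum_\zeta c_\zeta\,\partial_{\zeta_1}|\zeta|^{6-2N},\qquad C_1>0 .
\end{equation}
For $I_2$, fix a small ball $B$. It contributes $O(\gamma^2)$, because $H_0(\cdot,0)$ and $b$ are $O(\gamma)$ there. By Newton's theorem,
\[
\int_{\R^N\setminus B}|x|^{-N-2}\big(\Gamma_0(|x-\zeta|)-\Gamma_0(|\zeta|)\big)dx=-\frac{|\zeta|^{-N}}{2N}.
\]
Hence, if the limiting weights satisfy $b_\infty(0)=0$,
\begin{equation}\label{I2}
\gamma^{-1}I_2\to\frac1{2Na}\sum_\zeta c_\zeta\,\partial_{\zeta_1}|\zeta|^{2-2N}.
\end{equation}

The five functions
\[
\partial_{\zeta_1}^k|\zeta|^{4-2N}\quad(k=1,2,3),\qquad\partial_{\zeta_1}|\zeta|^{6-2N},\qquad\partial_{\zeta_1}|\zeta|^{2-2N}
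\]
have zero integral in $\zeta_1$, and they are linearly independent. Indeed, only the third and the fifth have the same homogeneity, and of these only the third contains the term $\zeta_1^3|\zeta|^{-2N-2}$. By Lemma \ref{cone}, we can choose centers and weights $c^*$ for which the limits given by \eqref{jets}, \eqref{I1} and \eqref{I2} for
\[
\gamma^{-1}\big(\partial_1\cR_0(0),\ \partial_1^2\cR_0(0),\ \partial_1^3\cR_0(0),\ I_1,\ I_2\big)
\]
are $(0,0,1,-1,-1)$. As in the previous subsection, there are weights $c(\gamma)\to c^*$ for which the first two entries vanish exactly. The function $K_0(x,x)=a^{-2}\sum c_\zeta|x-\zeta|^{4-2N}$ has positive Laplacian. So we can fix $\gamma$ with
\[
\partial_1\cR_0(0)=\partial_1^2\cR_0(0)=0,\qquad\partial_1^3\cR_0(0)>0,\qquad D_w^2\cR_0(0)>0,\qquad I_1<0,\qquad I_2<0 .
\]
Then $(0,0)$ is admissible with $m=2$, and by symmetry $\nabla b(0)=0$. Fix a small $t_0>0$. For small $\e$, Lemma \ref{second} gives $P_1(0,s)<0$, while \eqref{Pexp} gives $P_1(\pm t_0e_1,s)>0$. Since $\theta_\e$ has a positive limit, (M) applies on $[-t_0,0]$ and on $[0,t_0]$. The proof of Theorem \ref{T3} is complete. \qed

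\appendix
\section{Nondegeneracy of the bubble and of the Robin function}

The first lemma is the nondegeneracy theorem of \cite{LLTX}. We recall their spherical harmonics argument in the form that we need.

\begin{Lem}\label{nondeg}
Let $N\ge3$ and $0<\mu<N$. If $|\phi|\le CU$ and $\phi=\Gamma_0*(F'(U)\phi)$, then $\phi$ is a linear combination of $\phi_0,\dots,\phi_N$.
\end{Lem}

\begin{proof}
Transfer $\psi=\phi/U$ to $\mathbb S^N$ by stereographic projection. For $0<\beta<N$, let $\mathcal I_\beta$ be the operator on $\mathbb S^N$ with kernel proportional to $|\zeta-\zeta'|^{-\beta}$, normalized by $\mathcal I_\beta1=1$. The equation becomes
\[
\psi=\mathcal I_{N-2}\big(p\,\mathcal I_\mu\psi+(p-1)\psi\big).
\]
By the Funk--Hecke formula, $\mathcal I_\beta$ acts on spherical harmonics of degree $k$ as multiplication by
\[
E_k(\beta)=\prod_{j=0}^{k-1}\frac{j+\beta/2}{j+N-\beta/2}.
\]
The number $E_k(N-2)(pE_k(\mu)+p-1)$ is strictly decreasing in $k$, and equals $1$ for $k=1$. So $\psi$ is a spherical harmonic of degree one, which is the assertion.
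\end{proof}

The strict convexity of $\cR_0$ in convex domains is due to Cardaliaguet and Tahraoui \cite{CT}. For Hessian formulas of the following kind and the resulting nondegeneracy, see Liang and Wang \cite{LW}. We include a proof for completeness.

\begin{Lem}\label{Hess}
If $\Omega$ is convex, then $D^2\cR_0$ is positive definite in $\Omega$, and $\cR_0$ has exactly one critical point.
\end{Lem}

\begin{proof}
Fix $y\in\Omega$ and a unit vector $e$. Write $G=G_0(\cdot,y)$ and $b=e\cdot\cB_0(\cdot,y)$. The function $b$ is harmonic and equals $-\partial_eG=-(e\cdot\nu)G_\nu$ on $\partial\Omega$. Hence $\partial_e\cR_0(y)=b(y)=\int_{\partial\Omega}(e\cdot\nu)G_\nu^2$. Differentiating in $y$, with $e\cdot\nabla_yG_0=-b-\partial_eG$, we get
\[
\partial_e^2\cR_0(y)=2\int_\Omega|\nabla b|^2-2\int_{\partial\Omega}\partial_eG\,\partial_\nu\partial_eG .
\]
Let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\Omega$, $\mathsf h$ its trace, and $e_T$ the tangential part of $e$. On $\partial\Omega$,
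\[
\partial_\nu\partial_eG=-\mathsf h\,(e\cdot\nu)G_\nu+e_T\cdot\nabla_TG_\nu,\qquad\dv_T\big((e\cdot\nu)e_T\big)=\mathrm{II}(e_T,e_T)-\mathsf h\,(e\cdot\nu)^2 .
\]
Integration by parts on $\partial\Omega$ gives
\[
\partial_e^2\cR_0(y)=2\int_\Omega|\nabla b|^2+\int_{\partial\Omega}G_\nu^2\big(\mathsf h\,(e\cdot\nu)^2+\mathrm{II}(e_T,e_T)\big).
\]
This is positive, because $b$ changes sign on $\partial\Omega$. Since $\cR_0\to\infty$ at $\partial\Omega$, there is exactly one critical point.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. I}, Birkh\"auser, 1985.

\bibitem{BGP} L. Battaglia, M. Grossi and A. Pistoia, Non-uniqueness of blowing-up solutions to the Gelfand problem, arXiv:1902.03484.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

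\bibitem{CLP} D. Cao, P. Luo and S. Peng, The number of positive solutions to the Brezis--Nirenberg problem, \emph{Trans. Amer. Math. Soc.} 374 (2021), 1947--1985.

\bibitem{CT} P. Cardaliaguet and R. Tahraoui, On the strict concavity of the harmonic radius in dimension $N\ge3$, \emph{J. Math. Pures Appl.} 81 (2002), 223--240.

\bibitem{CW} W. Chen and Z. Wang, Blowing-up solutions for the Choquard type Brezis--Nirenberg problem in dimension three, arXiv:2407.06905.

\bibitem{CYZ} S. Cingolani, M. Yang and S. Zhao, Fine spectral analysis of concentrating solutions to Brezis--Nirenberg problem in dimension 4, arXiv:2611.22775.

\bibitem{DLQ} W. Dai, Z. Liu and G. Qin, Classification of nonnegative solutions to static Schr\"odinger--Hartree--Maxwell type equations, \emph{SIAM J. Math. Anal.} 53 (2021), 1379--1410.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, \emph{J. Math. Pures Appl.} 61 (1982), 41--63.

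\bibitem{GY} F. Gao and M. Yang, The Brezis--Nirenberg type critical problem for the nonlinear Choquard equation, \emph{Sci. China Math.} 61 (2018), 1219--1242.

\bibitem{Gl} L. Glangetas, Uniqueness of positive solutions of a nonlinear elliptic equation involving the critical exponent, \emph{Nonlinear Anal.} 20 (1993), 571--603.

\bibitem{Gr1} M. Grossi, On the number of single-peak solutions of the nonlinear Schr\"odinger equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002), 261--280.

\bibitem{Gr2} M. Grossi, On the nondegeneracy of the critical points of the Robin function in symmetric domains, \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 157--160.

\bibitem{GT} M. Grossi and F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, \emph{J. Funct. Anal.} 259 (2010), 904--917.

\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 159--174.

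\bibitem{Hu} W. Hunziker, Distortion analyticity and molecular resonance curves, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 45 (1986), 339--358.

\bibitem{LLTX} X. Li, C. Liu, X. Tang and G. Xu, Nondegeneracy of positive bubble solutions for generalized energy-critical Hartree equations, \emph{Sci. China Math.} 69 (2026); arXiv:2304.04139.

\bibitem{LZ} Y. Y. Li and L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, \emph{J. Anal. Math.} 90 (2003), 27--87.

\bibitem{LW} X. Liang and W. Wang, Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains, arXiv:2609.29288.

\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES, 1965.

\bibitem{PWY} K. Pan, S. Wen and J. Yang, Qualitative analysis to an eigenvalue problem of the Hartree type Br\'ezis--Nirenberg problem, arXiv:2402.12934.

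\bibitem{Rey} O. Rey, The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89 (1990), 1--52.

\bibitem{SYZ} M. Squassina, M. Yang and S. Zhao, Local uniqueness of blow-up solutions for critical Hartree equations in bounded domain, \emph{Calc. Var. Partial Differential Equations} 62 (2023), 217; arXiv:2206.12611.

\bibitem{WY} Y. Wu and M. Yang, Blow-up asymptotics for a critical Hartree-type Br\'ezis--Nirenberg problem in dimension three, arXiv:2607.25759.

\bibitem{YYZ} M. Yang, W. Ye and S. Zhao, Existence of concentrating solutions of the Hartree type Brezis--Nirenberg problem, \emph{J. Differential Equations} 344 (2023), 260--324.

\bibitem{YZ} M. Yang and S. Zhao, Blow-up behavior of solutions to critical Hartree equations on bounded domain, \emph{J. Geom. Anal.} 33 (2023), 191.

\end{thebibliography}

\end{document}
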